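\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\swapnumbers
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent
{\bf (\theequation)\quad #1.}\enspace}

\newcommand{\ap}{\alpha}
\newcommand{\gA}{\mathcal A}
\newcommand{\cA}{\overline{\mathcal A}}
\newcommand{\gC}{\mathcal C}
\newcommand{\gG}{\mathcal G}
\newcommand{\HW}{\widehat W}
\newcommand{\AN}{\mathfrak{An}}
\newcommand{\Cat}{\mathrm{Cat}_s}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\cge}{\succcurlyeq}

\begin{document}

\title[Short antichains and a numbers game]
{Short antichains, semi-Catalan arrangements, and a numbers game}
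\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Let $\Delta$ be a reduced irreducible root system of rank $p$ with two root
lengths. In \cite{Pa}, Panyushev studied the {\it short\/} antichains, that is,
the antichains of the poset $\Delta^+$ that are contained in the set
$\Delta^+_s$ of short positive roots. They parametrize the Borel-stable
nilpotent subspaces of the little adjoint module. The short roots themselves
form a root system, and a short antichain is {\it strictly $s$-positive\/} if it
avoids the base of $\Delta^+_s$. The purpose of this note is to give a short
and self-contained proof of Panyushev's main theorem on these antichains.

Two methods are used in \cite{Pa}. The first gives bijections with lattice
points, and it rests on the minimal and maximal elements of the affine Weyl
group, due to Cellini--Papi \cite{CP1,CP2} and Sommers \cite{So}. For each of
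the two kinds of elements, one writes down a set of affine roots, proves that it
is bi-convex, and then shows how an antichain is read off from the walls of the
resulting alcove. Later accounts \cite{At2,ATz,Th1,Th2} also construct the
extremal alcoves explicitly, from their Shi coordinates. The second method gives
only the numbers. It combines Zaslavsky's theorem with Shi's correspondence
between ideals and regions \cite{Sh}, and in \cite{Pa} the non-emptiness of
these regions is again deduced from the minimal elements. The characteristic
polynomials involved were later recovered by Abe and Terao \cite{AT} from the
theory of free multiarrangements.

We now state the theorem. Write $\AN_s$ and $\AN_{s,0}$ for the sets of short
and of strictly $s$-positive antichains. Let $\cA$ be the closed fundamental
alcove, $Q^\vee$ the coroot lattice, $e_1\le\dots\le e_p$ the exponents, and $g$
the sum of those coefficients of the highest root that belong to short simple
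roots. For $m\ge0$, the {\it $m$-semi-Catalan arrangement\/} $\Cat^m$ is formed
by the hyperplanes $(x,\mu)=k$, with $\mu$ a short root and $k=-m,\dots,m$, and
the hyperplanes $(x,\nu)=0$, with $\nu$ a long root.

\begin{main}[Panyushev]\leavevmode
\begin{itemize}
\item[\sf (i)] There are bijections from $\AN_s$ to $(g+1)\cA\cap Q^\vee$ and
from $\AN_{s,0}$ to $(g-1)\cA\cap Q^\vee$.
\item[\sf (ii)] Outside type $\GR{G}{2}$,
\[
\#\AN_s=\prod_{i=1}^p\frac{g+e_i+1}{e_i+1},\qquad
\#\AN_{s,0}=\prod_{i=1}^p\frac{g+e_i-1}{e_i+1}.
\]
In type $\GR{G}{2}$, these numbers are $4$ and $2$.
\item[\sf (iii)] Outside type $\GR{G}{2}$, the characteristic polynomial of
$\Cat^m$ is $\prod_{i=1}^p(t-mg-e_i)$. In type $\GR{G}{2}$, it is
$(t-3m-1)(t-3m-5)$ for even $m$ and $(t-3m-2)(t-3m-4)$ for odd $m$.
\end{itemize}
\end{main}

The simplification is that the extremal alcoves need not be constructed.
A non-empty region obviously has an alcove nearest to the origin, so only
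non-emptiness and uniqueness are at stake. The first follows from linear
programming duality and a cancellation of roots. The second follows from a
computation in rank two, because walking through the alcoves of a region is a
numbers game in which only large numbers may be fired. Playing the same game
backwards handles the strictly $s$-positive antichains. We use no bi-convex
sets and no description of generators, and we assume none of the theorems of
Shi, Cellini--Papi, Sommers, Haiman or Zaslavsky. Apart from basic properties of
root systems, the proof quotes three textbook facts, listed in (\ref{facts}),
and for $\GR{G}{2}$ the count of partitions into parts of size at most three.

The tools have been used before. The numbers game is due to Mozes \cite{Mo}, and
the passage from polygons to uniqueness is Eriksson's argument \cite{Er}, a form
of Newman's lemma \cite{Ne}. Other firing rules on root systems are studied in
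\cite{GS,GHMP}, and Thiel \cite{Th1} walks around a face of an alcove in order
to exchange floors and ceilings. Cancellation of roots is a standard device, cf.\
\cite[Lemma~2.1]{At2}. Hetyei \cite{He} applies linear programming duality to
regions of deformed graphical arrangements; see also \cite[Lemma~3.7]{HO} for a
recent treatment of points attached to ideals. I have not found in the
literature the proof of (i) given here. For the counting argument behind (ii)
and (iii) I claim no new idea. It is that of Athanasiadis \cite{At1}, as
sketched in \cite{Pa}, carried out on Haiman's finite torus \cite{Ha}. In this
form it covers $\GR{G}{2}$ for every $m$.

The note is organized as follows. Section~\ref{prelim} fixes the notation.
In Section~\ref{regions} we pass from antichains to regions, and in
Section~\ref{game} from regions to lattice points, which proves (i).
Parts (ii) and (iii) are proved in Section~\ref{count}. In Section~\ref{compl}
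we recover the unified formulae and the $s$-minimal and $s$-maximal elements of
\cite{Pa}.

\section{Notation and standard facts}\label{prelim}

\subs{Roots and alcoves}
We refer to \cite{Bo} for root systems. The roots span a Euclidean space $V$,
and $W$ is the Weyl group. The simple roots are $\ap_1,\dots,\ap_p$, and the
highest root is $\theta=\sum c_i\ap_i$; it is long. The Coxeter number is
$h=1+\sum c_i$. The basis $\varpi_1^\vee,\dots,\varpi_p^\vee$ dual to the simple
roots spans the coweight lattice $P^\vee$, and $f=[P^\vee:Q^\vee]$. Let
$\rho_s^\vee$ be the sum of the $\varpi_i^\vee$ with $\ap_i$ short, so that
$g=(\rho^\vee_s,\theta)$.

We write $\beta\cle\gamma$ if $\gamma-\beta$ is a non-negative integral
combination of simple roots. All subsets of $\Delta^+$ carry this order. An
{\it ideal\/} is an upper set of $\Delta^+$.

Put $\ap_0=-\theta$, and define affine functions and reflections on $V$ by
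\[
a_0(x)=1+(x,\ap_0),\qquad a_i(x)=(x,\ap_i)\ \ (i\ge1),\qquad
s_i(x)=x-a_i(x)\ap_i^\vee\ \ (i\ge0).
\]
The open chamber $\gC$ is given by $a_1,\dots,a_p>0$, and the open alcove $\gA$
by $a_0,\dots,a_p>0$. The group $\HW=W\ltimes Q^\vee$ is generated by
$s_0,\dots,s_p$. It permutes the alcoves simply transitively, and each of its
orbits in $V$ meets $\cA$ exactly once. For an integer $b\ge1$, set
\[
L(b)=\#(b\cA\cap Q^\vee).
\]

Given $m\ge0$, put $m_\beta=m$ for a short root $\beta$ and $m_\beta=0$ for a
long one, and write $m_i=m_{\ap_i}$. Thus $\Cat^m$ consists of the hyperplanes
$(x,\beta)=k$ with $\beta\in\Delta$, $k\in\mathbb Z$, $|k|\le m_\beta$. It is
$W$-stable. Its {\it regions\/} are the components of its complement, and those
contained in $\gC$ are {\it dominant}. Its characteristic polynomial is
\[
\chi(\Cat^m,t)=\sum_{S}(-1)^{\#S}\,t^{\dim\bigcap S},
\]
where $S$ runs over the subsets of $\Cat^m$ with non-empty intersection.

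\subs{Two root lengths}
The basic observation on lengths is the following.
\begin{equation}\label{long}
\textit{A short root is not an integral combination of long roots.}
\end{equation}
Indeed, if we normalize $(\theta,\theta)=2$, then the long roots span an even
lattice, whereas $0<(\mu,\mu)<2$ for a short root $\mu$.

In each of the four types, the Dynkin diagram is a path in which the short
simple roots form an end segment. The numerical data are as follows, with the
coefficients of short simple roots underlined.
\[
\begin{array}{c||c|c|c|c|c}
\Delta & c_1,\dots,c_p & g & h & f & e_1,\dots,e_p\\ \hline
\GR{B}{p} & 1,2,\dots,2,\underline2 & 2 & 2p & 2 & 1,3,\dots,2p-1\\
\GR{C}{p} & \underline2,\dots,\underline2,1 & 2p-2 & 2p & 2 & 1,3,\dots,2p-1\\
\GR{F}{4} & 2,3,\underline4,\underline2 & 6 & 12 & 1 & 1,5,7,11\\
\GR{G}{2} & \underline3,2 & 3 & 6 & 1 & 1,5
\end{array}
\]
Set $c=fc_1\cdots c_p$. We see that $f$ divides $g$ and $h$, and that every
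prime factor of $c$ divides $h$. Outside type $\GR{G}{2}$, every prime factor of
$c$ also divides $g$.

\subs{Quoted facts}\label{facts}
\begin{itemize}
\item[\sf (a)] (Gordan; see \cite[Ch.~7]{Sc}.) Given finitely many linear forms
with rational coefficients, either they are all positive at some point, or some
non-empty sum of them, with repetitions allowed, is zero.
\item[\sf (b)] (Ehrhart; see \cite[Ch.~3]{BR}.) If the $c$-th dilate of a
polytope has its vertices in a lattice, then the number of lattice points in the
$b$-th dilate, $b\ge1$, is a polynomial in $b$ on each residue class modulo $c$.
This applies to $L(b)$, as the vertices of $\cA$ are $0$ and the
$\varpi_i^\vee/c_i$.
\item[\sf (c)] (Exponents; see \cite{Bo} and \cite[Ch.~6]{OT}.) One has
$\#W=\prod(e_i+1)$ and $e_i+e_{p+1-i}=h$. The Coxeter arrangement $\Cat^0$ has
characteristic polynomial $\prod(t-e_i)$.
\end{itemize}

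\section{Short antichains and dominant regions}\label{regions}

\noindent
We begin with a direct proof of Shi's result that every ideal comes from a
point of $\gC$.

\begin{lem}\label{cancel}
Let $I$ be an ideal. Suppose that $\beta_1+\dots+\beta_k=\nu_1+\dots+\nu_l$,
where $l\ge1$, $\beta_i\in\Delta^+$ and $\nu_j\in\Delta^+\setminus I$. Then
fewer than $l$ of the terms $\beta_i$ lie in $I$.
\end{lem}

\begin{proof}
Use induction on $k+l$. If $l=1$, then $\beta_i\cle\nu_1$ for all $i$, so no
$\beta_i$ lies in $I$. Let $l\ge2$. The common sum has positive squared length,
so $(\beta_i,\nu_j)>0$ for some $i,j$. Hence $\beta_i-\nu_j$ is a root or zero.

If it is a positive root, delete $\nu_j$ and replace $\beta_i$ by
$\beta_i-\nu_j$. This lowers $l$ by one, and lowers the number of terms in $I$
by at most one. Otherwise $\beta_i\cle\nu_j$, and neither $\beta_i$ nor
$\nu_j-\beta_i$ lies in $I$. Delete $\beta_i$ and replace $\nu_j$ by
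$\nu_j-\beta_i$, omitting this term if it is zero. This does not raise $l$, and
it preserves the number of terms in $I$. In both cases the induction hypothesis
gives the claim.
\end{proof}

\begin{prop}\label{point}
For every ideal $I$ there is an $x\in\gC$ with $(x,\gamma)>1$ for all
$\gamma\in I$ and $(x,\nu)<1$ for all $\nu\in\Delta^+\setminus I$.
\end{prop}

\begin{proof}
Consider the following linear forms in $(x,y)\in V\times\mathbb R$:
\[
y;\qquad (x,\beta)\ \ (\beta\in\Delta^+);\qquad (x,\gamma)-y\ \ (\gamma\in I);
\qquad y-(x,\nu)\ \ (\nu\in\Delta^+\setminus I).
\]
Suppose that a non-empty sum of them is zero, and let $l$ be the number of
summands of the last kind. A non-empty sum of positive roots is not zero, so
$l\ge1$. By the coefficient of $y$, there are at least $l$ summands of the third
kind. The part involving $x$ is then a relation contradicting
Lemma~\ref{cancel}. By (\ref{facts})(a), all the forms are positive at some
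point $(x,y)$, and $x/y$ is as required.
\end{proof}

For $\Gamma\in\AN_s$, let $J_\Gamma$ be the upper set of $\Delta_s^+$ generated
by $\Gamma$, and put
\[
R_\Gamma=\{x\in\gC\mid (x,\mu)>1 \text{ for }\mu\in J_\Gamma,\ \
(x,\mu)<1\text{ for }\mu\in\Delta^+_s\setminus J_\Gamma\}.
\]
We deduce the next statement from Proposition~\ref{point} as in
\cite[Sect.~6]{Pa}.

\begin{prop}\label{anti-reg}
The map $\Gamma\mapsto R_\Gamma$ is a bijection from $\AN_s$ to the set of
dominant regions of $\Cat^1$. It takes $\AN_{s,0}$ onto the set of bounded
dominant regions.
\end{prop}

\begin{proof}
A dominant region is determined by the set of short roots that exceed $1$ on it.
This is an upper set of $\Delta_s^+$, so it equals $J_\Gamma$ for a unique
$\Gamma$. Conversely, each $R_\Gamma$ is non-empty, by Proposition~\ref{point}
applied to the ideal generated by $\Gamma$.

For $1\le i\le p$, let $\sigma_i$ be the sum of the simple roots on the path
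from $\ap_i$ to the nearest short simple root, both ends included. It is a short
root, obtained from that short simple root by the successive reflections along
the path. The support of any short root is connected and, by \eqref{long},
contains a short simple root. Hence $\sigma_i$ is the least short root
$\cge\ap_i$. If no $\sigma_i$ lies in $J_\Gamma$, then
$0<(x,\ap_i)\le(x,\sigma_i)<1$ on $R_\Gamma$ for all $i$, and $R_\Gamma$ is
bounded. If $\sigma_i\in J_\Gamma$, then every short root $\cge\ap_i$ lies in
$J_\Gamma$. So $R_\Gamma+\varpi_i^\vee\subset R_\Gamma$, and $R_\Gamma$ is
unbounded.

By \eqref{long}, $(\rho_s^\vee,\mu)\ge1$ for all $\mu\in\Delta^+_s$, and
equality holds if $\mu\cle\sigma_i$. Such a $\mu$ is therefore not a sum of two
short positive roots, so it belongs to the base of $\Delta^+_s$. It follows that
the $p$ distinct roots $\sigma_i$ form this base, and that the base is a lower
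set of $\Delta^+_s$. Thus $J_\Gamma$ avoids the base if and only if $\Gamma$
does.
\end{proof}

\section{Dominant regions, sinks and sources in the coroot lattice}\label{game}

\noindent
In this section $m\ge1$ is arbitrary, although part (i) of the Theorem needs
only $m=1$.

\begin{dfn}
Let $\gG$ be the directed graph on $Q^\vee$ having an arrow $q\to s_i(q)$
whenever $a_i(q)<-m_i$, for $0\le i\le p$.
\end{dfn}

With all $m_i$ equal to zero, this would be the numbers game. Since
$a_i(s_i(q))=-a_i(q)$, the arrows entering $q$ correspond to the indices $i$
with $a_i(q)>m_i$. Hence the sinks and the sources of $\gG$ are, respectively,
the points of $Q^\vee$ in the simplices
\begin{equation}\label{simplices}
\begin{aligned}
D_{\min}&=\{x\mid a_i(x)\ge-m_i\text{ for }0\le i\le p\}
 =-m\rho_s^\vee+(mg+1)\cA,\\
D_{\max}&=\{x\mid a_i(x)\le m_i\text{ for }0\le i\le p\}
 =m\rho_s^\vee-(mg-1)\cA.
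\end{aligned}
\end{equation}
Every alcove has a unique expression $v(\gA-q)$ with $v\in W$ and $q\in Q^\vee$.
Let $\gA_q$ be the unique $W$-conjugate of $\gA-q$ that lies in $\gC$. Then
$q\mapsto\gA_q$ is a bijection from $Q^\vee$ to the set of alcoves in $\gC$.

\begin{lem}\label{components}
The alcoves $\gA_q$ and $\gA_{q'}$ lie in the same region of $\Cat^m$ if and
only if $q$ and $q'$ lie in the same connected component of $\gG$.
\end{lem}

\begin{proof}
The $i$-th wall of $\gA-q$ has the equation $(x,\ap_i)=-a_i(q)$. The alcove
beyond it is $s_i(\gA)-q=\bar s_i(\gA-s_i(q))$, where $\bar s_i\in W$ is the
linear part of $s_i$. So the corresponding wall of $\gA_q$ is absent from
$\Cat^m$ exactly when $|a_i(q)|>m_i$. In that case the wall misses the origin,
so the alcove beyond it lies in $\gC$ and equals $\gA_{s_i(q)}$. Thus the edges
of $\gG$ correspond to the crossings of walls absent from $\Cat^m$. Two alcoves
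are linked by such crossings if and only if they lie in one region, as one sees
by joining them with a generic segment.
\end{proof}

\begin{lem}\label{polygon}
If $q\to q'$ and $q\to q''$, then there are directed paths of equal length from
$q'$ and from $q''$ to a common vertex. The same is true with all arrows
reversed.
\end{lem}

\begin{proof}
We may assume that $q'=s_i(q)$ and $q''=s_j(q)$, where $i\ne j$, $a_i(q)<-m_i$
and $a_j(q)<-m_j$. As $p\ge2$, the product $s_is_j$ has finite order $d$. Apply
$s_i,s_j,s_i,\dots$ to $q$ in turn, $d$ times in all. We claim that each step
follows an arrow. The numbers to be tested are the values at $q$ of the $d$
functions
\[
a_i,\quad a_j\circ s_i,\quad a_i\circ s_js_i,\quad\dots
\]
These are the positive roots of the rank two root system with base $a_i,a_j$.
So each has the form $ka_i+la_j$, with integers $k,l\ge0$ not both zero, and is
negative at $q$. This suffices at a step that uses a long root. At a step that
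uses a short root, the gradient $k\ap_i+l\ap_j$ is a short root. By
\eqref{long}, one of $\ap_i,\ap_j$ is short and occurs with a positive
coefficient, whence $ka_i(q)+la_j(q)<-m$. This proves the claim.

The same holds for the $d$ steps $s_j,s_i,s_j,\dots$, and by the braid relation
the two paths have the same end. For the reversed arrows, change the signs of
the values at $q$ throughout.
\end{proof}

\begin{prop}\label{unique}
Every component of $\gG$ has exactly one sink. A finite component has exactly
one source, and an infinite one has none.
\end{prop}

\begin{proof}
Let $q_0$ be a sink. We show by induction on $n$ that {\it if $q$ has a directed
path of length $n$ to $q_0$ and $q\to q'$, then $n\ge1$ and $q'$ has a directed
path of length $n-1$ to $q_0$.} Since $q$ is not a sink, $n\ge1$. Let $q\to q''$
be the first arrow of the given path. By Lemma~\ref{polygon}, $q'$ and $q''$ have
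directed paths of the same length $k$ to some vertex $r$. Applying the induction
hypothesis to each arrow from $q''$ to $r$ in turn, we get a directed path of
length $n-1-k$ from $r$ to $q_0$. The assertion follows.

Thus the set of vertices from which $q_0$ can be reached is closed under moving
along arrows in either direction. It is therefore the whole component of $q_0$,
which consequently has no other sink. Reversing the arrows, we find that a
source reaches every vertex of its component and is the only source there.

Fix $z\in\gA$. If $a_i(q)<0$, then the mirror of $s_i$ separates $q$ from $z$,
so every arrow strictly decreases the distance to $z$. Hence a vertex nearest
to $z$ in a component is a sink, and a vertex farthest from $z$ in a finite
component is a source. A component with a source lies in a ball around $z$, so
it is finite.
\end{proof}

It remains to remove the shifts in \eqref{simplices}. The device is that of
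\cite[Lemma~1]{CP2}.

\begin{lem}\label{shift}
Let $\lambda\in P^\vee$, and let $b\ge1$ be prime to $f$. Then some element of
$\HW$ maps $b\cA$ onto $\lambda+b\cA$. In particular, it maps
$b\cA\cap Q^\vee$ bijectively onto $(\lambda+b\cA)\cap Q^\vee$.
\end{lem}

\begin{proof}
Multiplication by $b$ is invertible on $P^\vee/Q^\vee$, so $\lambda=q+b\eta$
with $q\in Q^\vee$ and $\eta\in P^\vee$. Translation by a coweight permutes the
alcoves, so $\eta+\cA=r+v(\cA)$ with $r\in Q^\vee$ and $v\in W$. Then
$\lambda+b\cA=q+br+v(b\cA)$.
\end{proof}

\begin{proof}[Proof of part {\sf (i)} of the Theorem]
Take $m=1$. By Proposition~\ref{anti-reg} and Lemma~\ref{components}, the short
antichains correspond to the components of $\gG$. A region is bounded exactly
when it contains finitely many alcoves, so the strictly $s$-positive antichains
correspond to the finite components. By Proposition~\ref{unique}, passing to the
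sink and to the source gives bijections
\[
\AN_s\longrightarrow D_{\min}\cap Q^\vee,\qquad
\AN_{s,0}\longrightarrow D_{\max}\cap Q^\vee .
\]
Since $f$ divides $g$, Lemma~\ref{shift} applies to $D_{\min}$ with $b=g+1$ and
to $-D_{\max}$ with $b=g-1$.
\end{proof}

\section{Lattice points and the semi-Catalan arrangements}\label{count}

\noindent
Parts (ii) and (iii) both come from one identity, which is valid in all four
types.

\begin{prop}\label{chi}
For each $m\ge0$ there is a positive multiple $M$ of $c$ such that
\[
\chi(\Cat^m,t)=\#W\cdot L(t-mg-h)
\]
for all integers $t>mg+h$ prime to $M$.
\end{prop}

\begin{proof}
In a basis of $Q^\vee$, a subset $S\subset\Cat^m$ is a system of linear equations
over $\mathbb Z$. Bring each such system to Smith normal form, and choose $M$
divisible by $c$ and by all the non-zero coefficients and constant terms that
appear. Modulo $t$, the system $S$ then has $t^{\dim\bigcap S}$ solutions if
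$\bigcap S\ne\varnothing$, and none otherwise. By inclusion--exclusion,
$\chi(\Cat^m,t)$ is the number of classes $x\in Q^\vee/tQ^\vee$ such that
$(x,\beta)\not\equiv k\pmod t$ whenever $\beta\in\Delta$ and $|k|\le m_\beta$.

This set of classes is $W$-stable, and each $W$-orbit in $Q^\vee/tQ^\vee$ has
exactly one representative $x\in t\cA$. For this representative, the condition
reads
\[
m_\beta<(x,\beta)<t-m_\beta\qquad(\beta\in\Delta^+).
\]
Such an $x$ is interior to $t\cA$, so its orbit has $\#W$ elements. The
inequalities above include
\[
(x,\ap_i)\ge m_i+1\quad(1\le i\le p),\qquad (x,\theta)\le t-1,
\]
and these imply the others. For long $\beta$ this is clear. For short $\beta$,
both $\beta$ and $\theta-\beta$ are non-negative combinations of simple roots
that involve a short one, by \eqref{long}. Hence $(x,\beta)>m$ and
$(x,\theta-\beta)>m$, as needed.

The last $p+1$ inequalities define the simplex $\lambda+b\cA$, where
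$\lambda=\sum_{i\ge1}(m_i+1)\varpi_i^\vee$ and $b=t-mg-h$. As
$b\equiv t\pmod f$, Lemma~\ref{shift} shows that it contains $L(b)$ points of
$Q^\vee$.
\end{proof}

The case $m=0$ yields Haiman's formula \cite[7.4]{Ha} for our root systems.

\begin{cor}\label{product}
If $b\ge1$ is prime to $c$, then
$\displaystyle L(b)=\prod_{i=1}^p\frac{b+e_i}{e_i+1}$.
\end{cor}

\begin{proof}
Take $M$ as in Proposition~\ref{chi} for $m=0$. Every prime factor of $c$
divides $h$, so $b+h$ is prime to $c$. By the Chinese remainder theorem, there
are infinitely many positive $b'\equiv b\pmod c$ with $b'+h$ prime to $M$. For
these, Proposition~\ref{chi} and (\ref{facts})(c) give
\[
\#W\cdot L(b')=\prod(b'+h-e_i)=\prod(b'+e_i).
\]
By (\ref{facts})(b), the same holds for all positive $b'\equiv b\pmod c$, and in
particular for $b$.
\end{proof}

\begin{proof}[Proof of parts {\sf (ii)} and {\sf (iii)} of the Theorem]
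By part (i), $\#\AN_s=L(g+1)$ and $\#\AN_{s,0}=L(g-1)$. Since (iii) is an
equality of polynomials, it is enough to check it for the infinitely many $t$
allowed in Proposition~\ref{chi}.

Outside type $\GR{G}{2}$, every prime factor of $c$ divides $g$ and $h$. So
$g\pm1$ and $t-mg-h$ are prime to $c$. Corollary~\ref{product} now gives (ii),
and also
\[
\chi(\Cat^m,t)=\prod(t-mg-h+e_i)=\prod(t-mg-e_i).
\]

In type $\GR{G}{2}$ we have $Q^\vee=P^\vee$. So $L(b)$ is the number of
solutions of $y_0+3y_1+2y_2=b$ in non-negative integers, that is, the number of
partitions of $b$ into parts of size at most $3$. Classically, this is the
integer nearest to $(b+3)^2/12$. Thus $L(4)=4$ and $L(2)=2$. For $b=t-3m-6$, put
$u=b+3=t-3m-3$. As $t$ is prime to $6$, the integer $u$ is prime to $3$ and has
the parity of $m$. So $u^2\equiv4\pmod{12}$ for even $m$, and
$u^2\equiv1\pmod{12}$ for odd $m$. Accordingly, $\chi(\Cat^m,t)=12L(b)$ equals
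$u^2-4$ or $u^2-1$, as stated.
\end{proof}

\section{Some complements}\label{compl}

\noindent
The formulae of \cite{Pa} that treat all four types together follow from the
Theorem by inspection, as they do there.

\begin{cor}
Let $n$ be the number of short simple roots. Then
\[
\#\AN_s=\prod_{i=1}^n\frac{h+e_i+1}{e_i+1},\qquad
\chi(\Cat^1,t)=\prod_{i\le n}(t-h-e_i)\prod_{i>n}(t-e_i).
\]
\end{cor}

\begin{proof}
Outside type $\GR{G}{2}$, the table in Section~\ref{prelim} shows that
\[
(g+e_1,\dots,g+e_p)=(e_{n+1},\dots,e_p,\,h+e_1,\dots,h+e_n).
\]
In type $\GR{G}{2}$, the right-hand sides are $4$ and $(t-7)(t-5)$.
\end{proof}

\begin{rmk}
Our bijections are those of \cite{Pa}. Write $w\in\HW$ as $x\mapsto v(x)+q$, and
suppose that $w^{-1}(\gA)\subset\gC$. Then $w^{-1}(\gA)=\gA_q$. Moreover,
$a_i(q)$ is the coefficient of the null root $\delta$ in the image under
$w^{-1}$ of the $i$-th affine simple root. So, for $m=1$, the element $w$ is
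$s$-minimal in the sense of \cite{Pa} exactly when $q$ is a sink, and
$s$-maximal exactly when $q$ is a source. In the proof of
Proposition~\ref{unique}, the number $|q-z|$ is the distance from the origin to
the point $w^{-1}(z)$ of $\gA_q$. That proof therefore also shows that these
elements give the nearest and the farthest alcove of their region.
\end{rmk}

\begin{rmk}
Section~\ref{game} applies to every $m\ge1$. It puts the dominant regions of
$\Cat^m$ in bijection with $(mg+1)\cA\cap Q^\vee$, and the bounded ones in
bijection with $(mg-1)\cA\cap Q^\vee$.
\end{rmk}

\end{document}
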